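\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sKb}{\overline{\mathscr{K}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\RV}{\operatorname{RV}}
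\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{Borel-stable matrix varieties and volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen-Dang and Wang that the
normalized homogeneous Lascoux, Lascoux-atom, and Grothendieck polynomials
are realizable volume polynomials over every field. The theorem implies that
normalized Schubert and key polynomials are Lorentzian, and that the three
$K$-theoretic families have $M^\natural$-convex supports.

After the variables are inverted, each of these polynomials is, up to a scalar
and a monomial, the multidegree of an irreducible variety of matrices. The
variety is obtained from linear subspaces by taking products and sweeping by
minimal parabolic subgroups. A single induction along a decreasing chain of
triangular groups treats all three families, without Bott--Samelson towers or
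Chern flow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schubert polynomials, key polynomials, and Demazure atoms are produced from a
dominant monomial by divided difference operators. The same is true of their
$K$-theoretic analogues, the Grothendieck polynomials, Lascoux polynomials,
and Lascoux atoms \cite{FK94,BSW20}. These recursions involve cancellation
and reveal little about the size of the coefficients. Huh, Matherne,
M\'esz\'aros, and St.~Dizier \cite{HMMS22} conjectured that Schubert, key,
and homogenized Grothendieck polynomials become Lorentzian, in the sense of
\cite{BH20}, after normalization. Monical, Tokcan, and Yong \cite{MTY19}
conjectured that Demazure atoms and the $K$-theoretic families have saturated
Newton polytopes.

Nguyen-Dang and Wang \cite{NDW26} settled these conjectures by showing that
the coefficients are intersection numbers of semiample divisors. Their proof
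assembles globally generated bundles on a relative Bott--Samelson tower.
Cid-Ruiz \cite[Appendix~A]{CR26} simplified it for the Lorentzian property of
Grothendieck polynomials, keeping the tower and the bundle constructions.
Here we prove the whole theorem by a shorter argument with multidegrees.

\subsection{The volume theorem}\label{subsec:statement}
Write $x^{[\alpha]}=x^\alpha/\alpha!$, and let $\Nrm$ be the linear map
$x^\alpha\mapsto x^{[\alpha]}$, applied to all the variables present.
For a field $\kk$, the set $\RV_\kk$ of \emph{realizable volume polynomials}
consists of the polynomials
\[
 \frac q{d!}\int_X\Bigl(\sum_ix_iD_i\Bigr)^d
 =q\sum_{|\alpha|=d}\Bigl(\int_XD^\alpha\Bigr)x^{[\alpha]},
\]
where $q\in\QQ_{\ge0}$, $X$ is an integral projective $d$-fold over $\kk$,
and the $D_i$ are semiample Cartier divisors.

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let
$\partial_i=(1-s_i)/(x_i-x_{i+1})$. In a product of operators, a polynomial
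stands for multiplication by it, and the factors act from right to left.
With one more variable $z$, put
\[
 \sK_i=\partial_i\,x_i(x_{i+1}+z),\qquad
 \sKb_i=\sK_i-z,\qquad
 \sD_i=\partial_i\,(x_{i+1}+z).
\]
Each family satisfies the braid relations \cite{FK94,BSW20}, so reduced words
define $\sK_w$, $\sKb_w$, and $\sD_w$ for $w\in S_n$. Let $\lambda$ be a
partition with at most $n$ parts, $w_0$ the longest permutation, and
$\delta=(n-1,\ldots,1,0)$. In the terminology of \cite{NDW26}, the Lascoux,
Lascoux-atom, and Grothendieck \emph{packets} are
\[
 H_{w,\lambda}=\sK_wx^\lambda,\qquad
 \overline H_{w,\lambda}=\sKb_wx^\lambda,\qquad
 F_w=\sD_{w^{-1}w_0}x^\delta.
\]
A packet $Q$ defined by a word of length $L$ is homogeneous and has the form
\begin{equation}\label{eq:layers}
 Q=\sum_{k=0}^LQ_k(x)z^{L-k}.
\end{equation}
The $Q_k$ are its \emph{layers}. If $Q\ne0$, division by the highest possible
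power of $z$ gives its \emph{minimal packet}. The inhomogeneous polynomial
$\sum_k(-1)^kQ_k$ is the ordinary Lascoux polynomial, Lascoux atom, or
Grothendieck polynomial $G_w$; see Section~\ref{subsec:layers}.

The result to be proved is \cite[Theorem~1.1]{NDW26}.

\begin{theorem}[Nguyen-Dang--Wang]\label{thm:main}
Let $\kk$ be any field, $w\in S_n$, and $\lambda$ a partition with at most
$n$ parts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Nrm(H_{w,\lambda})$, $\Nrm(\overline H_{w,\lambda})$, and $\Nrm(F_w)$
lie in $\RV_\kk$.
\item So do the normalizations of their minimal packets and of their layers.
Among these are the normalizations of all key polynomials, Demazure atoms,
and Schubert polynomials, of the sign-corrected homogeneous components of
$G_w$, and of its minimal sign-corrected homogenization.
\item Each nonzero polynomial in \textup{(i)} or \textup{(ii)} is Lorentzian,
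and its support is the set of integral bases of a polymatroid algebraic over
$\kk$. If $\operatorname{char}\kk=0$, the realizing variety can be taken
smooth.
\item Ordinary Grothendieck polynomials, Lascoux polynomials, and Lascoux
atoms have $M^\natural$-convex supports. Their Newton polytopes are integral
generalized polymatroids, all of whose lattice points lie in the support.
\end{enumerate}
\end{theorem}

The content lies in (i), and a small case shows the kind of variety involved.

\begin{example}\label{ex:small}
Put $y_i=1/x_i$ and $t=1/z$. For $n=2$,
\begin{align*}
 H_{s_1,(2,0)}&=z(x_1^2+x_1x_2+x_2^2)+x_1x_2(x_1+x_2)\\
 &=zx_1^2x_2^2\,\bigl(y_1^2+y_1y_2+y_2^2+t(y_1+y_2)\bigr).
\end{align*}
The last factor is the multidegree of the $2\times3$ matrices of rank at most
one, when the entries of row $i$ have weights $y_i,y_i,y_i+t$. This variety
is swept out by $\GL_2$ from the linear space of matrices with second row
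zero.
\end{example}

\subsection{The geometric argument}\label{subsec:strategy}
The operators do not preserve realizability, or even positivity:
$\sK_1x_2^2=-x_1x_2(x_1+x_2+z)$. An induction therefore has to remember more
than the conclusion. Ours remembers a group. Let $\cC_m$ consist of the
multidegrees, in the variables $y$ and $t$, of irreducible matrix varieties
stable under upper triangular operations on the first $m$ rows, up to
nonnegative scalars and monomials symmetric in $x_1,\ldots,x_m$. Then
$\cC_n\subseteq\cdots\subseteq\cC_1$, and each $\cC_m$ is closed under
products and under $\Delta_i=x_ix_{i+1}\partial_i$ for $i<m$.
With $g_j=1+z/x_j$ one has
\begin{equation}\label{eq:rows}
\begin{aligned}
 \sK_{m-1}\cdots\sK_a&=\Delta_{m-1}\cdots\Delta_a\;g_{a+1}\cdots g_m,\\
 \sKb_{m-1}\cdots\sKb_a&=g_a\cdots g_{m-1}\;\Delta_{m-1}\cdots\Delta_a.
\end{aligned}
\end{equation}
The two products of $g_j$ come from coordinate subspaces, so both operators
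send $\cC_m$ into $\cC_{m-1}$. Every permutation is a product of such rows,
one for each $m$, and this places the Lascoux and atom packets in $\cC_1$.
The Grothendieck packet is a product of Lascoux rows and dominant monomials,
so it needs no further geometry. Finally, polynomials in $\cC_1$ have
realizable normalizations.

Inverting the variables and grouping a reduced word into rows are ideas taken
from \cite{NDW26}; the products of $g_j$ in \eqref{eq:rows} correspond to the
top Chern classes of the row and co-row bundles there. The interpretation of
divided differences by sweeping goes back to Joseph \cite{Jos84}; see also
\cite{Bri97}. Multidegrees of matrix Schubert varieties \cite{KM05} were
used in \cite[Theorem~6]{HMMS22} to obtain Lorentzian polynomials from the
reciprocals of Schubert polynomials, and Cid-Ruiz, Li, and Matherne
\cite[\S3]{CLM24} extended this to all prime ideals in positive gradings.
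Formulas in Demazure-type operators and dominant monomials are due to Magyar
\cite{Mag98} for Schubert polynomials and to M\'esz\'aros, Setiabrata, and
St.~Dizier \cite{MSS22} for Grothendieck polynomials; our
Lemma~\ref{lem:groth} is of the same kind. What we add is the chain of
classes $\cC_m$. Together with that lemma, it replaces the tower, its bundle
filtrations, the Chern-flow identity, and the balance conditions of
\cite{NDW26}. No result of \cite{NDW26} or \cite{CR26} is used.

\subsection{Organization}
Section~\ref{sec:volume} passes from multidegrees to volume polynomials.
Section~\ref{sec:matrix} introduces the classes $\cC_m$ and carries out the
induction. Section~\ref{sec:packets} applies it to the three packets, proves
Theorem~\ref{thm:main}, and works out the case $w=2143$.

\section{Volume polynomials and multidegrees}\label{sec:volume}

\subsection{Realizable volume polynomials and their supports}
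The symbol $\partial_i$ always denotes a divided difference. Ordinary
derivatives are written $\partial/\partial x_i$, and for every polynomial $f$
they satisfy
\begin{equation}\label{eq:shift}
 (\partial/\partial x)^\beta\,\Nrm(x^\beta f)=\Nrm(f).
\end{equation}

A set of lattice points is \emph{$M$-convex} if it is the set of integral
bases of an integral polymatroid. It is \emph{$M^\natural$-convex} if it is
obtained from an $M$-convex set by forgetting one coordinate; equivalently,
it is the set of all lattice points of an integral generalized polymatroid
\cite[Chapter~4]{Mur03}. A polymatroid is \emph{algebraic over $\kk$} if
there are extensions $K_i$ of $\kk$, inside one field, such that the rank of
each set $I$ is the transcendence degree over $\kk$ of the compositum of the
$K_i$ with $i\in I$.

We quote the following general facts, which are also inputs to \cite{NDW26}.

\begin{proposition}\label{prop:facts}
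Let $\kk$ be a field with algebraic closure $\overline\kk$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\RV_\kk=\RV_{\overline\kk}$.
\item $\RV_\kk$ is closed under partial derivatives and under setting a
variable equal to zero.
\item The support of a nonzero member of $\RV_\kk$ is the set of integral
bases of a polymatroid algebraic over $\kk$.
\item Every member of $\RV_\CC$ is Lorentzian.
\item If $\operatorname{char}\kk=0$, every nonzero member of $\RV_\kk$ is
realized on a smooth integral projective variety.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a), the derivative statement in (b), and part (c) are Remark~1.14,
Theorem~1.3, and Proposition~5.4 of \cite{GHMSW25}. Setting a variable to
zero discards a divisor. Part (d) is \cite[Theorem~4.6]{BH20}. For (e), pull
the divisors back to a projective resolution \cite{Hir64}. They stay
semiample, and their intersection numbers do not change.
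\end{proof}

By (a), we may and do assume that $\kk$ is algebraically closed until
Section~\ref{subsec:layers}. Subvarieties are closed, reduced, and
irreducible.

\subsection{Equivariant conventions}\label{subsec:conventions}
Let $T=(\kk^\times)^{n+1}$, and write $y_1,\ldots,y_n,t$ for its standard
characters, in additive notation. A $T$-stable subvariety $Y$ of codimension
$e$ in a $T$-module $V$ has an equivariant Chow class, or
\emph{multidegree}, $[Y]\in\ZZ[y_1,\ldots,y_n,t]$, homogeneous of degree $e$
\cite{EG98,Bri97}. We recall the definition. For any $M\ge e$, put
\begin{equation}\label{eq:mixing}
\begin{gathered}
 U=(\kk^{M+1}\setminus0)^{n+1},\qquad S=U/T=(\PP^M)^{n+1},\\
 \cV=(U\times V)/T,\qquad \cY=(U\times Y)/T.
\end{gathered}
\end{equation}
The vector bundle $\cV\to S$ is the sum of the line bundles $\cO(\chi)$ over
the weights $\chi$ of $V$. The class of the subvariety $\cY$ in
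$A^e(\cV)=A^e(S)$ is $[Y](h)$, the value of $[Y]$ at the hyperplane classes
$h_1,\ldots,h_{n+1}$.

Multidegrees satisfy $[Y\times Y']=[Y][Y']$, and the multidegree of a
submodule $V'\subseteq V$ is the product of the weights of $V/V'$.
Throughout the paper we identify
\[
 y_i=x_i^{-1},\qquad t=z^{-1},
\]
so that multidegrees are Laurent polynomials in $x$ and $z$.

\subsection{From multidegrees to volumes}
The next statement is essentially known; compare \cite[\S3]{CLM24}. We
include a proof by universal sections, a variant of the incidence argument
in \cite[\S2]{NDW26}.

\begin{proposition}\label{prop:volume}
Suppose that every weight of $V$ is a nonnegative combination of
$y_1,\ldots,y_n,t$. Let $Y\subseteq V$ be a $T$-stable subvariety and $u$ a
Laurent monomial such that $f=u[Y]$ is a polynomial in $x$ and $z$.
Then $\Nrm(f)\in\RV_\kk$.
\end{proposition}
\begin{proof}
In this proof write $x_{n+1}=z$ and $[Y]=\sum_\gamma b_\gamma x^{-\gamma}$.
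Take $M$ in \eqref{eq:mixing} so large that $x^{\mathbf M}=x^\beta u$ with
$\beta\ge0$, where $\mathbf M=(M,\ldots,M)$.

The hypothesis on the weights makes $\cV$ globally generated. Thus, for
$W=H^0(S,\cV)$, evaluation $S\times W\to\cV$ is a surjection of vector
bundles. It is a locally trivial fibration in affine spaces, so the preimage
of $\cY$ is a subvariety of $S\times W$ with class $[Y](h)$. Let $Z$ be its
closure in $S\times\PP^r$, where $r=\dim W$ and $W\subseteq\PP^r$ is the
complement of a hyperplane, of class $\xi$. The class of $Z$ is congruent to
$[Y](h)$ modulo $\xi$. Since $\xi^{r+1}=0$,
\[
 \int_Zh^\alpha\xi^r=\int_Sh^\alpha\,[Y](h)=b_{\mathbf M-\alpha}
 \qquad(|\alpha|=\dim Z-r).
\]
Take the volume polynomial of $h_1,\ldots,h_{n+1},\xi$ on $Z$, differentiate
it $r$ times in the variable of $\xi$, and set that variable to zero. The
result is
\[
 \sum_\gamma b_\gamma x^{[\mathbf M-\gamma]}
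 =\Nrm\bigl(x^{\mathbf M}[Y]\bigr)=\Nrm(x^\beta f).
\]
Now \eqref{eq:shift} and Proposition~\ref{prop:facts}(b) give
$\Nrm(f)\in\RV_\kk$.
\end{proof}

\section{Borel-stable matrix varieties}\label{sec:matrix}

\subsection{A chain of classes}
Regard $T$ as the diagonal torus of $\GL_n\times\kk^\times$. A pair
$(A,\tau)$ in this group acts on a \emph{plain column} $\kk^n$ by $A$, and
on a \emph{scaled column} $\kk^n$ by $\tau A$. The $j$th coordinate has
weight $y_j$ in a plain column and $y_j+t$ in a scaled one. A \emph{matrix
space} is a finite direct sum of columns of these two kinds.

For $1\le m\le n$, let $B_m$ be the group of pairs $(A,\tau)$ in which $A$
is upper triangular and has all its nonzero off-diagonal entries in the upper
left $m\times m$ block. Thus $B_n\supseteq\cdots\supseteq B_1=T$.

\begin{definition}\label{def:class}
Let $\cC_m$ be the set of Laurent polynomials $q\,u\,[Y]$, where
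$q\in\QQ_{\ge0}$, $u$ is a Laurent monomial in $x$ and $z$ that is symmetric
in $x_1,\ldots,x_m$, and $Y$ is a $B_m$-stable subvariety of a matrix space.
\end{definition}

Products and coordinate subspaces give the first properties of these classes.
Put $\omega_j=x_1\cdots x_j$, with $\omega_0=1$, and recall that
$g_j=1+z/x_j$.

\begin{lemma}\label{lem:basic}
Each $\cC_m$ is closed under multiplication, and
$\cC_n\subseteq\cdots\subseteq\cC_1$. Moreover, $\cC_m$ contains $x^\lambda$
for every partition $\lambda$ with at most $n$ parts, and contains
$g_a\cdots g_m$ for $1\le a\le m$.
\end{lemma}
\begin{proof}
A product of $B_m$-stable subvarieties is a $B_m$-stable subvariety, and the
conditions on $u$ and $Y$ become weaker as $m$ decreases. This proves the
first sentence.

In a single column, the subspace on which the coordinates $a,\ldots,m$ vanish
is $B_m$-stable. Its multidegree is $y_a\cdots y_m$ if the column is plain,
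and $(y_a+t)\cdots(y_m+t)$ if it is scaled. As $g_j=z(y_j+t)$, the scaled
case gives $g_a\cdots g_m\in\cC_m$. The plain case, for $m=n$, gives
$\omega_j=\omega_n\,y_{j+1}\cdots y_n\in\cC_n$ for $0\le j\le n$; for $j=n$
take the whole column. Every $x^\lambda$ is a product of monomials
$\omega_j$.
\end{proof}

\subsection{Sweeping by a minimal parabolic subgroup}
In the inverted variables, $\Delta_i$ is again a divided difference:
\[
 \Delta_i=x_ix_{i+1}\partial_i=\frac{1-s_i}{y_{i+1}-y_i}.
\]
Its effect on multidegrees is classical \cite{Jos84,Bri97}, and the proof is
valid in every characteristic.

\begin{lemma}\label{lem:sweep}
If $i<m$, then $\Delta_i\,\cC_m\subseteq\cC_m$.
\end{lemma}
\begin{proof}
The monomial $u$ of Definition~\ref{def:class} commutes with $\Delta_i$, so
it is enough to treat $[Y]$ for a $B_m$-stable subvariety $Y$ of a matrix
space $V$. Let $P$ be the group generated by $B_m$ and the permutation
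matrix $s_i$. Then $P/B_m$ is the projective line of lines in
$\langle e_i,e_{i+1}\rangle$, and
\[
 \widetilde Y=\{(AB_m,v)\in P/B_m\times V:\ v\in AY\}
\]
is a subvariety, locally trivial over $P/B_m$ with fibre $Y$. The projection
$p\colon P/B_m\times V\to V$ is proper, so $p(\widetilde Y)=PY$ is a
$B_m$-stable subvariety. By the definition of pushforward,
$p_*[\widetilde Y]=d\,[PY]$ for an integer $d\ge0$, which is zero if $p$
lowers the dimension of $\widetilde Y$.

The fixed points $\langle e_i\rangle$ and $\langle e_{i+1}\rangle$ of $P/B_m$
have equivariant classes $\zeta+y_{i+1}$ and $\zeta+y_i$, where
$\zeta=c_1^T(\cO(1))$. The fibres of $\widetilde Y$ over them are $Y$ and
$s_iY$, and $[s_iY]=s_i[Y]$. Intersect $\widetilde Y$ with the difference of
the two point classes and push forward to $V$. This gives
\[
 (y_{i+1}-y_i)\,p_*[\widetilde Y]=[Y]-s_i[Y].
\]
Hence $\Delta_i[Y]=d\,[PY]\in\cC_m$.
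\end{proof}

\subsection{Row operators and their products}
For $1\le a\le m\le n$, put $c(m,a)=s_{m-1}s_{m-2}\cdots s_a$. We call this
permutation a \emph{row of level $m$}; it is the identity when $a=m$.
Applying a whole row costs at most one step in the chain.

\begin{lemma}\label{lem:row}
If $c$ is a row of level $m\ge2$, then $\sK_c$ and $\sKb_c$ map $\cC_m$ into
$\cC_{m-1}$.
\end{lemma}
\begin{proof}
Let $c=c(m,a)$; we may assume $a<m$. Since $x_ix_{i+1}$ commutes with
$\partial_i$ and $x_ix_{i+1}g_{i+1}=x_i(x_{i+1}+z)$, we have
$\sK_i=\Delta_i\,g_{i+1}$. The Leibniz rule gives
$\Delta_i(g_{i+1}f)=zf+g_i\Delta_if$, so $\sKb_i=g_i\,\Delta_i$. Therefore
\[
 \sK_c=(\Delta_{m-1}g_m)\cdots(\Delta_ag_{a+1}),\qquad
 \sKb_c=(g_{m-1}\Delta_{m-1})\cdots(g_a\Delta_a).
\]
The factor $g_j$ commutes with $\Delta_i$ unless $j\in\{i,i+1\}$. In the
first product every $g_j$ can thus be moved to the far right, and in the
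second to the far left. This proves \eqref{eq:rows}. By
Lemma~\ref{lem:basic}, $g_{a+1}\cdots g_m\in\cC_m$ and
$g_a\cdots g_{m-1}\in\cC_{m-1}$. The assertion now follows from
Lemmas~\ref{lem:basic} and~\ref{lem:sweep}.
\end{proof}

Descending the chain proves one statement that contains all three packets.

\begin{theorem}\label{thm:rows}
For $2\le m\le n$, let $c_m$ be a row of level $m$, and let $R_m$ be either
$\sK_{c_m}$ or $\sKb_{c_m}$. Let $\lambda^{(1)},\ldots,\lambda^{(n)}$ be
partitions with at most $n$ parts. Then
\[
 \Nrm\bigl(x^{\lambda^{(1)}}R_2\,x^{\lambda^{(2)}}R_3\cdots
 x^{\lambda^{(n-1)}}R_n\,x^{\lambda^{(n)}}\bigr)\in\RV_\kk.
\]
\end{theorem}
\begin{proof}
Put $f_n=x^{\lambda^{(n)}}$ and $f_{m-1}=x^{\lambda^{(m-1)}}R_mf_m$. These
are polynomials in $x$ and $z$. Lemmas~\ref{lem:basic} and~\ref{lem:row} give
$f_m\in\cC_m$ by descending induction on $m$. The weights of a matrix space
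are nonnegative, so Proposition~\ref{prop:volume} applies to $f_1$.
\end{proof}

\section{The three polynomial packets}\label{sec:packets}

\subsection{Lascoux and atom packets}
Every $v\in S_n$ has a reduced factorization into rows,
\begin{equation}\label{eq:factor}
 v=c_2c_3\cdots c_n,\qquad c_m=c(m,a_m).
\end{equation}
Indeed, let $a_n=v^{-1}(n)$. Right multiplication by
$c_n^{-1}=s_{a_n}\cdots s_{n-1}$ moves the value $n$ to the last position,
removing one inversion at each step. Then $vc_n^{-1}\in S_{n-1}$, and we
continue by induction. Taking $v=w$ gives
\begin{equation}\label{eq:lascoux}
 H_{w,\lambda}=\sK_{c_2}\cdots\sK_{c_n}x^\lambda,\qquad
 \overline H_{w,\lambda}=\sKb_{c_2}\cdots\sKb_{c_n}x^\lambda.
\end{equation}

\subsection{Grothendieck packets}
Moving the staircase monomial through a Grothendieck row turns it into a
Lascoux row.

\begin{lemma}\label{lem:groth}
If $v=w^{-1}w_0$ is factored as in \eqref{eq:factor}, then
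\begin{equation}\label{eq:groth}
 F_w=\omega_{a_2-1}\sK_{c_2}\;\omega_{a_3-1}\sK_{c_3}\cdots
     \omega_{a_n-1}\sK_{c_n}\,1.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Omega_m=\omega_1\cdots\omega_{m-1}$, so that $\Omega_n=x^\delta$ and
$\Omega_1=1$. Fix $m\ge2$ and $c=c(m,a)$, and set
$u_i=\omega_{a-1}\Omega_m/\omega_{i-1}$ for $a\le i\le m$. If $a\le i<m$,
then $u_i=x_iu_{i+1}$. Moreover, $u_{i+1}$ is a product of monomials
$\omega_j$ with $j\ne i$, so it commutes with $\sD_i$. Since
$\sD_i\,x_i=\sK_i$, it follows that $\sD_i\,u_i=u_{i+1}\sK_i$ as operators.
Using this for $i=a,\ldots,m-1$ yields $\sD_c\,u_a=u_m\sK_c$, that is,
\[
 \sD_c\,\Omega_m=\Omega_{m-1}\,\omega_{a-1}\sK_c.
\]
Apply this identity to $F_w=\sD_{c_2}\cdots\sD_{c_n}\Omega_n$ for
$m=n,n-1,\ldots,2$.
\end{proof}

\subsection{Layers and ordinary supports}\label{subsec:layers}
The field $\kk$ is now arbitrary again. Let $Q$ be a packet, written as in
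\eqref{eq:layers}. The coefficients of $z$ in $\sK_i,\sKb_i,\sD_i$ are
$\partial_i\,x_i$, $\partial_i\,x_i-1$, and $\partial_i$. Hence $Q_0$ is a
key polynomial, a Demazure atom, or a Schubert polynomial, respectively, and
all of these occur. (For a weak composition, $\lambda$ is its decreasing
rearrangement and $w$ is the shortest permutation taking $\lambda$ to it.)

At $z=-1$, the negatives of the three operators are
\[
 \partial_i\,x_i(1-x_{i+1}),\qquad
 \partial_i\,x_i(1-x_{i+1})-1,\qquad
 \partial_i\,(1-x_{i+1}).
\]
These define the ordinary Lascoux polynomials, Lascoux atoms, and
Grothendieck polynomials. The ordinary polynomial attached to $Q$ is
therefore
\begin{equation}\label{eq:ordinary}
 (-1)^LQ(x,-1)=\sum_k(-1)^kQ_k.
\end{equation}
For $Q=F_w$, the layer $Q_k$ has degree $\ell(w)+k$, so it is $(-1)^k$ times
the component of $G_w$ in that degree. The minimal packet of $F_w$ is thus
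the minimal sign-corrected homogenization of $G_w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expressions \eqref{eq:lascoux} and \eqref{eq:groth} are instances of
Theorem~\ref{thm:rows}. Together with Proposition~\ref{prop:facts}(a), this
proves (i).

If $Q=z^j\widetilde Q$ with $\widetilde Q$ the minimal packet, then
\[
 \Nrm(\widetilde Q)=(\partial/\partial z)^j\,\Nrm(Q),\qquad
 \Nrm(Q_k)=(\partial/\partial z)^{L-k}\,\Nrm(Q)\big|_{z=0}.
\]
So Proposition~\ref{prop:facts}(b) and the identifications above prove (ii).

The polynomials in (i) and (ii) do not depend on the field, so they also lie
in $\RV_\CC$. Parts (c)--(e) of Proposition~\ref{prop:facts} give (iii).

In particular, $\Supp(Q)=\Supp(\Nrm(Q))$ is $M$-convex when $Q\ne0$.
Distinct layers have distinct degrees, so nothing cancels in
\eqref{eq:ordinary}. The support of the ordinary polynomial is obtained from
$\Supp(Q)$ by forgetting the exponent of $z$. It is therefore
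$M^\natural$-convex, and hence is the set of all lattice points of an
integral generalized polymatroid. That polytope is the convex hull of its
lattice points, so it is the Newton polytope. This proves (iv).
\end{proof}

\subsection{The case \texorpdfstring{$w=2143$}{w=2143}}
Here $w^{-1}w_0=3412=(s_2s_1)(s_3s_2)$, so $(a_2,a_3,a_4)=(2,1,2)$. Since
$\sK_i1=z$, formulas \eqref{eq:groth} and \eqref{eq:rows} give
\[
 F_{2143}=z^2x_1\,\sK_2\sK_1x_1
 =z^4x_1^2x_2x_3\;\Delta_2\Delta_1\bigl(y_2y_3(y_2+t)(y_3+t)\bigr).
\]
Consider $4\times2$ matrices with one plain and one scaled column. The
product in parentheses is the multidegree of the subspace where rows $2$ and
$3$ vanish. Two sweeps turn this subspace into the variety $Y$ of matrices
whose upper $3\times2$ block has rank at most one. Both sweeps have degree
$d=1$, and
\[
 [Y]=y_1y_2+y_1y_3+y_2y_3+t(y_1+y_2+y_3)+t^2.
\]
Consequently,
\[
 F_{2143}=z^4x_1(x_1+x_2+x_3)+z^3x_1(x_1x_2+x_1x_3+x_2x_3)+z^2x_1^2x_2x_3.
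\]
This agrees with the computation in \cite{NDW26}, where the same packet is
obtained from a bundle of rank $14$ on a tower of dimension $20$.

\section*{Use of generative-AI tools}
This paper, including its proofs, was written by an AI system. The arguments
and examples have not been checked by computer algebra or a proof assistant.

\begin{thebibliography}{99}

\bibitem{BH20}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials},
Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{Bri97}
M.~Brion, \emph{Equivariant Chow groups for torus actions},
Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{BSW20}
V.~Buciumas, T.~Scrimshaw, and K.~Weber, \emph{Colored five-vertex models and
Lascoux polynomials and atoms}, J. Lond. Math. Soc. (2) \textbf{102} (2020),
1047--1066.

\bibitem{CR26}
Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials},
arXiv:2609.30675.

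\bibitem{CLM24}
Y.~Cid-Ruiz, Y.~Li, and J.~P. Matherne, \emph{Log-concavity of polynomials
arising from equivariant cohomology}, arXiv:2411.17572.

\bibitem{EG98}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{FK94}
S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the
Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics,
DIMACS, 1994, 183--189.

\bibitem{GHMSW25}
L.~Grund, J.~Huh, M.~Micha{\l}ek, H.~S\"uss, and B.~Wang,
\emph{Linear operators preserving volume polynomials}, arXiv:2506.22415.

\bibitem{Hir64}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero, I, II}, Ann. of Math. (2) \textbf{79} (1964),
109--326.

\bibitem{HMMS22}
J.~Huh, J.~P. Matherne, K.~M\'esz\'aros, and A.~St.~Dizier,
\emph{Logarithmic concavity of Schur and related polynomials},
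Trans. Amer. Math. Soc. \textbf{375} (2022), 4411--4427.

\bibitem{Jos84}
A.~Joseph, \emph{On the variety of a highest weight module},
J. Algebra \textbf{88} (1984), 238--278.

\bibitem{KM05}
A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials},
Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem{Mag98}
P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties},
Comment. Math. Helv. \textbf{73} (1998), 603--636.

\bibitem{MSS22}
K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier,
\emph{An orthodontia formula for Grothendieck polynomials}, arXiv:2011.13855.

\bibitem{MTY19}
C.~Monical, N.~Tokcan, and A.~Yong, \emph{Newton polytopes in algebraic
combinatorics}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~66.

\bibitem{Mur03}
K.~Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{NDW26}
K.-H. Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras},
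arXiv:2609.02850.

\end{thebibliography}

\end{document}
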